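\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Symplectic quotients of anti-symplectic involutions]{Free anti-symplectic involutions with symplectic quotients of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract}: Wang proved that the quotient of a K\"ahler surface with $c_1^2>0$ and $b^+>3$ by a free anti-holomorphic involution has vanishing Seiberg-Witten invariants. We show that the symplectic version of this statement is false, even for minimal simply connected 4-manifolds. More generally, every finitely presented group is the fundamental group of infinitely many homeomorphic minimal symplectic 4-manifolds with $c_1^2>0$ that have the following property: in every double cover of every finite cover, the deck involution reverses a symplectic form.

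\section{Introduction and main results}

Manifolds are smooth and oriented, covers are connected, and symplectic forms are compatible with the orientation. We write $c_1^2=2e+3\sigma$, where $e$ is the Euler characteristic and $\sigma$ is the signature. An involution $\tau$ of a symplectic 4-manifold $(X,\omega)$ is anti-symplectic if $\tau^*\omega=-\omega$. When $\tau$ is free, this is a structure on the quotient. Indeed, a homomorphism $\ell:\pi_1Y\to\{\pm1\}$ defines a flat real line bundle $\R_\ell$ over a 4-manifold $Y$, and we call $\omega\in\Omega^2(Y;\R_\ell)$ an \emph{$\ell$-symplectic form} if
\begin{equation}
d\omega=0\qquad\text{and}\qquad\omega\wedge\omega>0 .
\end{equation}
For trivial $\ell$ this is an ordinary symplectic form. Otherwise, it amounts to a symplectic form on the double cover defined by $\ell$ that is reversed by the deck involution. These twisted forms were studied by Nakamura \cite{Nakamura}.

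Taubes showed that the canonical class of a closed symplectic 4-manifold with $b^+>1$ has Seiberg-Witten invariant $\pm1$ \cite{Taubes1}. Wang showed that complex conjugation has the opposite effect: if $X$ is a K\"ahler surface with $c_1^2>0$ and $b^+>3$, and $\tau$ is a free anti-holomorphic involution, then the Seiberg-Witten invariants of $X/\tau$ vanish \cite{Wang}. Related vanishing results for anti-symplectic involutions with a fixed surface of genus at least two are due to Cho-Joe \cite{ChoJoe}. Quotients by free involutions have recently become a source of exotic definite 4-manifolds, in work of Levine-Lidman-Piccirillo \cite{LLP} and Stipsicz-Szab\'o \cite{StipsiczSzabo}.

The question of whether Wang's theorem extends to free anti-symplectic involutions of simply connected symplectic 4-manifolds goes back to \cite{Wang}. The hypothesis $c_1^2>0$ is there to exclude the behavior of the Enriques involution of a K3 surface, which preserves one symplectic form and reverses another. Our main result says that in the symplectic category this behavior persists in general type, for every fundamental group, and for all double covers at once.

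\begin{thm}\label{A}
Let $G$ be a finitely presented group and let $k\geq1$. There is an infinite set $\{Y_i:i\in\N\}$ of pairwise homeomorphic and pairwise non-diffeomorphic closed 4-manifolds with
\begin{equation}
\pi_1Y_i=G,\qquad c_1^2(Y_i)=8k,\qquad b^+(Y_i)\geq9,
\end{equation}
such that every finite cover $Y'$ of $Y_i$ has the following properties.

$\bullet$ There is an $\ell$-symplectic form on $Y'$ for every homomorphism $\ell:\pi_1Y'\to\{\pm1\}$, including the trivial one.

$\bullet$ There is no embedded 2-sphere of self-intersection $-1$ in $Y'$.
\end{thm}

The existence of one symplectic form on some 4-manifold with group $G$ is Gompf's theorem \cite{Gompf}. The content of Theorem \ref{A} is that one smooth manifold carries all the twisted forms as well. The case $G=\Z/2$ answers the question above in the negative.

\begin{thm}\label{B}
There is a closed, simply connected, minimal symplectic 4-manifold $X$ with $c_1^2(X)=16$ and $b^+(X)>3$ that has a free anti-symplectic involution $\tau$ whose quotient $X/\tau$ admits a symplectic form. In particular, $X/\tau$ has a non-zero Seiberg-Witten invariant. Infinitely many smooth structures on one topological 4-manifold arise as such quotients.
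\end{thm}

For a minimal K\"ahler surface of general type, the only basic classes are $\pm K$, and an anti-holomorphic involution exchanges them. The next result measures how far our examples are from this situation.

\begin{thm}\label{C}
Every finite group $G$ acts freely on a closed, simply connected, minimal 4-manifold $X$ with $c_1^2(X)=8|G|$ in such a way that the following holds. For every subgroup $H\subset G$ and every homomorphism $\chi:H\to\{\pm1\}$, there is a symplectic form $\omega_\chi$ on $X$ with
\begin{equation}\label{equivariance}
h^*\omega_\chi=\chi(h)\,\omega_\chi\qquad\text{for all }h\in H.
\end{equation}
For fixed $H$, the canonical classes of the forms $\omega_\chi$ are pairwise orthogonal and span a positive definite subspace of $H^2(X;\R)$ of dimension $|\mathrm{Hom}(H,\{\pm1\})|$.
\end{thm}

We consider only free involutions, and we make no attempt to minimize Betti numbers.

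Two known ideas enter the proofs. The first is Gompf's method of imposing relations in a fundamental group by symplectic sums along tori \cite{Gompf}. The second is the observation of McMullen-Taubes \cite{McMullenTaubes} that a link of linear circles in the 3-torus is transverse to several linear fibrations, which gives rise to inequivalent symplectic forms; see also Smith \cite{Smith}. We use one link exterior in the 3-torus for each generator of $G$, as a place where the sign of a form can be switched. The main difficulty is that the tori which carry the relators run through these switches, and must be made symplectic for every choice of signs without changing their isotopy class. We arrange for one fixed set of tori to be Lagrangian for all the forms, and then perturb each form separately.

Section \ref{sums} and Section \ref{blocks} describe symplectic sums of twisted forms and the summands that we use. The 3-manifold at the center of the construction is built in Section \ref{switch} and Section \ref{threemanifold}. The theorems are proven in Section \ref{proofs}.

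\section{Tools and building blocks}

\subsection{Symplectic sums of twisted forms}\label{sums}
Let $T\subset M$ and $S\subset P$ be tori of self-intersection zero in closed 4-manifolds. Let $\psi:\nu(T)\to\nu(S)$ be an isomorphism of normal bundles that reverses the orientation of the total spaces. The fiber sum $M\#_\psi P$ is obtained by gluing the two exteriors along their boundaries by $\psi$. No orientation of $T$ or of $S$ is involved in this definition.

\begin{lemma}\label{sumlemma}
Suppose that $P$ is symplectic and that $S$ is a symplectic torus. Let $\omega$ be an $\ell$-symplectic form on $M$ such that $\R_\ell|_T$ is trivial and $\omega|_T$ is nowhere zero. For every $\psi$, the manifold $M\#_\psi P$ carries a twisted symplectic form whose line bundle is $\R_\ell$ over $M\setminus\nu(T)$ and is trivial over $P\setminus\nu(S)$. The form agrees with $\omega$ on the complement in $M$ of a small neighborhood of $T$.
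\end{lemma}

\begin{proof}
Trivialize $\R_\ell$ near $T$, so that $\omega$ is an ordinary symplectic form there. Let $f:T\to S$ be the diffeomorphism covered by $\psi$. Multiply the form $\omega_P$ of $P$ by a non-zero real constant, possibly negative, so that $f^*\omega_P$ and $\omega|_T$ are cohomologous. This does not affect the orientation of $P$. By Moser's theorem, after an isotopy of $\psi$ the map $f$ is a symplectomorphism. The map $\psi$ then reverses the symplectic orientations of the normal fibers. Gompf's symplectic sum \cite[Theorem 1.4]{Gompf} applies to these data. It changes the forms only in small neighborhoods of $T$ and $S$, where no twisting is present.
\end{proof}

We will use the following facts on minimality. By a theorem of Usher \cite{Usher}, a symplectic sum along tori is minimal provided that neither torus complement contains a symplectic $(-1)$-sphere and neither summand is an $S^2$-bundle over a torus. By a theorem of Taubes \cite{Taubes2}, a minimal symplectic 4-manifold with $b^+>1$ contains no smoothly embedded $(-1)$-sphere.

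\subsection{Three kinds of summands}\label{blocks}

\begin{definition}
A \emph{block} is a pair $(P,S)$, where $P$ is a closed symplectic 4-manifold and $S\subset P$ is a symplectic torus of self-intersection zero whose complement is simply connected and contains no symplectic $(-1)$-sphere.
\end{definition}

By the Seifert-van Kampen theorem, summing $M$ with a block along $T$ divides $\pi_1M$ by the normal closure of the image of $\pi_1T$. The rational elliptic surface $E(1)$ with a regular fiber is a block with $c_1^2=0$. Our second block supplies the positivity of $c_1^2$.

\begin{lemma}\label{W}
There is a block $(W,S)$ with $e(W)=52$ and $\sigma(W)=-32$. In particular, $c_1^2(W)=8$.
\end{lemma}

\begin{proof}
Let $a_1,b_1,a_2,b_2$ and $c_1,d_1,c_2,d_2$ be standard systems of simple closed curves on the two factors of the product $\Sigma_2\times\Sigma_2$ of genus two surfaces. The tori
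\begin{equation}
L_1=a_1\times c_1,\quad L_2=b_1\times c_2,\quad L_3=a_2\times d_1,\quad L_4=b_2\times d_2
\end{equation}
are disjoint, Lagrangian and linearly independent in homology. They become symplectic after a perturbation of the product form \cite[Lemma 1.6]{Gompf}. Let $W$ be the symplectic sum with a copy of $E(1)$ along each of them. It has the stated characteristic numbers and is minimal by Usher's theorem. It is simply connected because the four tori carry all eight generators of the fundamental group.

Let $S$ be another regular fiber in the copy of $E(1)$ attached to $L_1$. The group $\pi_1(W\setminus S)$ is normally generated by a meridian of $S$. A section of $E(1)$ shows that this meridian is freely homotopic to a meridian of $L_1$. The torus $b_1\times d_1$ meets $L_1$ once and misses $L_2,L_3,L_4$. So the meridian of $L_1$ is a commutator of two loops, one of which is $b_1\times\{p\}$ with $p\notin c_1$. Move $p$ towards $c_2$ along a path that avoids $c_1$. This homotopy avoids $L_1,L_3,L_4$ and takes the loop into $\partial\nu(L_2)$, where it bounds a disk in the second copy of $E(1)$ minus a fiber. Hence $W\setminus S$ is simply connected.
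\end{proof}

The third kind of block is only needed to vary the smooth structure. Let $Z$ be the Kummer surface of $\C^2/(\Z+i\Z)^2$, with coordinates $x_0+ix_1$ and $x_2+ix_3$, and let $\Omega$ be its standard holomorphic 2-form. Gompf-Mrowka \cite{GompfMrowka} showed that a linear $(x_0,x_2)$-torus $S$ and a linear $(x_0,x_3)$-torus $S'$ are regular fibers in two disjoint nuclei of $Z$. A nucleus is a simply connected neighborhood of a cusp fiber and a section. It is bounded by a homology sphere, and the complement of a regular fiber in it is simply connected. The forms
\begin{equation}\label{path}
\omega_u=\operatorname{Re}\Omega+u\operatorname{Im}\Omega,\qquad u\in[-1,1],
\end{equation}
are symplectic. They restrict to $dx_0\wedge dx_2$ on $S$ and to $u\,dx_0\wedge dx_3$ on $S'$.

Let $Z_g$ be the result of Fintushel-Stern knot surgery \cite{FintushelStern} on $S'$ with a fibered knot of genus $g$. This operation is a fiber sum along $S'$ with a symplectic manifold. It replaces the nucleus $U\supset S'$ by a simply connected manifold $U_g$ with the same boundary and intersection form, in which $[S']$ is primitive. Thus the identity of the boundary extends to a homeomorphism
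\begin{equation}\label{nuclei}
U\to U_g
\end{equation}
by work of Freedman \cite{Freedman} and Boyer \cite{Boyer}. By Lemma \ref{sumlemma}, the forms $\omega_{\pm1}$ give rise to two symplectic forms on the same manifold $Z_g$, which agree with $\omega_{\pm1}$ outside $U_g$. The canonical class of such a form is Poincar\'e dual to $2g$ times the symplectically oriented torus \cite{FintushelStern}. For a fixed orientation of $S'$, the two canonical classes are therefore
\begin{equation}\label{canonical}
\pm2g\,\mathrm{PD}[S'].
\end{equation}
With either form, $(Z_g,S)$ is a block with $c_1^2=0$. Note that its intersection form is even.

\subsection{Two circles in the 3-torus}\label{switch}
Orient $T^3=\R^3/\Z^3$ by $dx\wedge dy\wedge dz$, and consider the disjoint circles
\begin{equation}
A=\{y=0,\ z=0\}\qquad\text{and}\qquad B=\{x=0,\ z=1/2\}.
\end{equation}
Let $E$ be the complement of their open tubular neighborhoods of radius $1/20$. The points of $E$ within distance $1/10$ of $A$ form a collar $R_A\times S^1$. Here $R_A$ is a planar annulus with real coordinates $(y,z)$, and the circle coordinate is $\theta=x$. Likewise, there is a collar $R_B\times S^1$ around $B$, with real coordinates $(z,x)$ on $R_B$ and $\theta=y$. Orient $R_A$ by $dy\wedge dz$ and $R_B$ by $dz\wedge dx$, so that both collars have the product orientation.

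For $\varepsilon=\pm1$, define closed forms on $E$ by
\begin{equation}\label{formsE}
\alpha_\varepsilon=dx+\varepsilon\,dy,\qquad\beta_\varepsilon=dy\wedge dz+\varepsilon\,dz\wedge dx.
\end{equation}
They satisfy $\alpha_\varepsilon\wedge\beta_\varepsilon=2\,dx\wedge dy\wedge dz$. On the collars, we have
\begin{align}
\alpha_\varepsilon&=d\theta+\varepsilon\,dy,&\beta_\varepsilon&=dy\wedge dz+\varepsilon\,dz\wedge d\theta&&\text{on }R_A\times S^1,\label{collarA}\\
\varepsilon\alpha_\varepsilon&=d\theta+\varepsilon\,dx,&\varepsilon\beta_\varepsilon&=dz\wedge dx-\varepsilon\,dz\wedge d\theta&&\text{on }R_B\times S^1.\label{collarB}
\end{align}
The factor $\varepsilon$ on the left-hand sides of (\ref{collarB}) will be the holonomy of a flat line bundle. For $|\delta|<1/20$, let
\begin{equation}
I_\delta=E\cap\{x=y=\delta,\ 0<z<1/2\}.
\end{equation}
This segment joins the two boundary tori of $E$, and both $\alpha_{+1}$ and $\alpha_{-1}$ vanish on it. In each collar it has constant $\theta$ and projects to an arc that crosses the annulus. Different values of $\delta$ give disjoint arcs.

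\subsection{A 3-manifold and a link built from a presentation}\label{threemanifold}
Fix a presentation
\begin{equation}
G=\langle t_1,\dots,t_n\mid w_1,\dots,w_m\rangle
\end{equation}
with $n\geq1$ and non-empty words $w_i$. Take copies $E_1,\dots,E_n$ of $E$, with annuli $R_A^j$ and $R_B^j$. To each occurrence of $t_j^{\pm1}$ in the relators, assign its own segment $I_\delta\subset E_j$. Direct it from $A$ to $B$ if the exponent is $+1$, and from $B$ to $A$ otherwise. The endpoints of these segments project to distinct points on the inner boundary circles of the annuli.

We build a surface $F$ from the $2n$ annuli. For each letter of each relator, attach a band that joins the terminal point of its segment to the initial point of the segment of the cyclically next letter. Do this compatibly with the orientations of the annuli. Then cap off all boundary circles, except for the $2n$ outer circles of the annuli, with a single connected oriented surface $F_0$ of positive genus. The resulting surface $F$ is connected and oriented, and the annuli are collars of its boundary. Set
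\begin{equation}
V=F\times S^1\qquad\text{and}\qquad N=V\cup E_1\cup\dots\cup E_n,
\end{equation}
where the pieces overlap along the collars $R_A^j\times S^1$ and $R_B^j\times S^1$. This is a closed oriented 3-manifold.

The core of each band, extended across the annuli by the projected segments, is a smooth properly embedded arc $a\subset F$. These arcs are pairwise disjoint. Lift $a$ to $V$ as the graph of a function $\theta_a$ that takes the constant value $\delta$ of the corresponding segment on each annulus. The lifted arcs and the segments together form disjoint embedded circles
\begin{equation}
r_1,\dots,r_m\subset N,
\end{equation}
one for each relator.

For each arc $a$, choose a closed curve in $F$ that crosses its band once and closes up in the connected surface $F_0$. A Poincar\'e dual of this curve is a closed 1-form $\mu_a$ on $F$ such that
\begin{equation}\label{mu}
\int_a\mu_a=1,\quad\text{and }\mu_a\text{ vanishes near the annuli and near the other arcs.}
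\end{equation}

\begin{lemma}\label{formsV}
Assign a sign $\varepsilon$ to each of the $2n$ annuli, independently. There are a closed 1-form $\alpha$ and a closed 2-form $\beta$ on $V$ with the following properties.
\begin{enumerate}
\item $\alpha=d\theta+\lambda$ for a closed 1-form $\lambda$ on $F$, and $\alpha\wedge\beta>0$.
\item On each collar, $\alpha$ and $\beta$ are given by the right-hand sides of (\ref{collarA}) or (\ref{collarB}), with the sign of that annulus.
\item The form $\alpha$ vanishes on every lifted arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a function $f$ on $F$ that equals $\varepsilon y$ on each $R_A^j$ and $\varepsilon x$ on each $R_B^j$. For an arc $a$, the 1-form $-d\theta_a-df|_a$ vanishes on the parts of $a$ that lie in the annuli. Let $c_a$ be its integral. By (\ref{mu}), the form $-d\theta_a-df|_a-c_a\mu_a|_a$ is the differential of a function on $a$ that vanishes on those parts. Extend this function to a function $f_a$ on $F$ supported in the band. Then
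\begin{equation}
\lambda=df+\sum_a(c_a\mu_a+df_a)
\end{equation}
is closed, equals $df$ on the annuli, and restricts to $-d\theta_a$ on each $a$. So $\alpha=d\theta+\lambda$ is as required.

Choose a function $h$ on $F$ that equals $\varepsilon z$ on each $R_A^j$ and $-\varepsilon z$ on each $R_B^j$. Choose a positive area form $\kappa$ on $F$ that equals $2\,dy\wedge dz$ on each $R_A^j$ and $2\,dz\wedge dx$ on each $R_B^j$. The form
\begin{equation}
\beta=\kappa-\lambda\wedge dh+dh\wedge d\theta
\end{equation}
is closed, and $\alpha\wedge\beta=\kappa\wedge d\theta>0$. We have $\lambda\wedge dh=\kappa/2$ on the annuli, which gives (2).
\end{proof}

From now on, fix one such pair $(\alpha,\beta)$ for each of the $2^{2n}$ assignments of signs.

\begin{lemma}\label{link}
There is a link $J\subset N$ disjoint from $r_1\cup\dots\cup r_m$, with as many components as desired beyond some minimum, that has the following properties.
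\begin{enumerate}
\item Each component of $J$ lies in $V$ or in some $E_j$. In the first case all the chosen forms $\alpha$ are nowhere zero on it, and in the second case both forms $\alpha_{\pm1}$ are.
\item The quotient of $\pi_1N$ by the normal closure of the components of $J\cup r_1\cup\dots\cup r_m$ is $G$. The groups $\pi_1V$ and $\pi_1E_j$ map trivially to this quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_p:\R/\Z\to F$ be smooth loops that generate $\pi_1F$. In $V$, take any positive number of fibers $\{\mathrm{pt}\}\times S^1$, together with the curves $u\mapsto(\gamma_i(u),Mu)$. If the integer $M$ is large, each of the finitely many forms $d\theta+\lambda$ is positive on all of them. In each $E_j$, take the curve $u\mapsto(u,1/2,u)$, on which both $\alpha_{\pm1}$ are positive. Positivity is a $C^1$-open condition. After a small perturbation, these curves therefore form a link $J$ that is disjoint from the $r_i$ and satisfies (1).

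The curves in $V$ normally generate $\pi_1V$. The quotient of $\pi_1E$ by the normal closure of the groups of its two boundary tori is $\pi_1T^3/\langle A,B\rangle=\Z$, and it is generated by the curve chosen in $E$. Hence killing $J$ leaves the free group on $t_1,\dots,t_n$, where $t_j$ passes once through $E_j$ from $A$ to $B$. By construction, $r_i$ represents the conjugacy class of $w_i$ in this group.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{A}}
We divide the argument into six steps.

The first step is to define the manifolds. Let $L=J\cup r_1\cup\dots\cup r_m$, where $J$ has at least $k+1$ components. Then $S^1\times L$ is a union of disjoint tori of self-intersection zero in $S^1\times N$. Take the fiber sum with $(W,S)$ along $k$ of them, with $(Z_g,S)$ along one of them, and with $E(1)$ along each of the others. The gluing maps are arbitrary, but are fixed once and for all and do not depend on $g$. Denote the result by $Y(g)$.

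The sums kill the $S^1$-factor and the components of $L$, so $\pi_1Y(g)=G$ by Lemma \ref{link}. The Euler characteristic and the signature are additive under sums along tori, and both vanish for $S^1\times N$. Hence $c_1^2(Y(g))=8k$. Every block has $e+\sigma>0$, and $W$ has $e+\sigma=20$, so
\begin{equation}
b^+(Y(g))=\tfrac12(e+\sigma)-1+b_1\geq9.
\end{equation}
The manifolds $Y(g)$ are pairwise homeomorphic by (\ref{nuclei}).

The second step is to describe finite covers and their flat line bundles. Let $Y'\to Y(g)$ correspond to a finite index subgroup $H\subset G$. Let $N'\to N$ correspond to the preimage of $H$ under $\pi_1N\to G$, and let $L'\subset N'$ be the preimage of $L$. By Lemma \ref{link}, the manifold $N'$ is a union of copies of $V$ and $E$, and every component of $L'$ maps diffeomorphically to a component of $L$. The exteriors of the tori in the blocks are simply connected. It follows that $Y'$ is the fiber sum of $S^1\times N'$ along $S^1\times L'$ with copies of the blocks, using the lifted gluing maps.

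Let $\ell:H\to\{\pm1\}$ be a homomorphism. We use the same letter for its pullbacks to $\pi_1N'$ and $\pi_1(S^1\times N')$. The flat bundle $\R_\ell$ is trivial on every copy of $V$, every copy of $E$, and every component of $L'$. Trivialize it on each copy of $V$. Trivialize it on each copy of $E$ so that the transition function on the collar $R_A\times S^1$ is $+1$. The transition function on the collar $R_B\times S^1$ is then a sign $\varepsilon$, which we assign to this copy of $E$ and to both of its annuli.

The third step is to construct twisted forms on $N'$. On a copy of $E$ with sign $\varepsilon$, take the forms (\ref{formsE}). On a copy of $V$, take the forms of Lemma \ref{formsV} for the signs of its $2n$ annuli. By (\ref{collarA}) and (\ref{collarB}), these forms agree on each collar $R_A\times S^1$ and differ by the factor $\varepsilon$ on each collar $R_B\times S^1$. They therefore define closed forms
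\begin{equation}
\alpha\in\Omega^1(N';\R_\ell)\quad\text{and}\quad\beta\in\Omega^2(N';\R_\ell)\qquad\text{with}\quad\alpha\wedge\beta>0.
\end{equation}
The form $\alpha$ is nowhere zero on the lifts of $J$, and it vanishes identically on the lifts of the curves $r_i$.

The fourth step is to make all the tori symplectic. For each lift $r$ of a curve $r_i$, select one of the lifted arcs $a$ that it contains. Pull $\mu_a$ back to the copy of $V$ containing this arc, and extend it by zero. The sum $\mu$ of these forms over all $r$ is a closed $\R_\ell$-valued 1-form. By (\ref{mu}), its integral over each $r$ is $\pm1$ in a flat trivialization of $\R_\ell|_r$. A 1-form on a circle with non-zero integral is cohomologous to a nowhere zero form. Thus there is a section $\phi$ of $\R_\ell$, supported near the curves $r$, such that $\mu+d\phi$ is nowhere zero on each of them. For small $\eta>0$, the closed form
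\begin{equation}
\alpha'=\alpha+\eta\,(\mu+d\phi)
\end{equation}
is nowhere zero on every component of $L'$ and satisfies $\alpha'\wedge\beta>0$.

Let $s$ be the coordinate on the $S^1$-factor. As in Thurston's construction \cite{Thurston}, set
\begin{equation}
\omega=ds\wedge\alpha'+\beta.
\end{equation}
This form is closed and $\omega\wedge\omega=2\,ds\wedge\alpha'\wedge\beta>0$, so it is $\ell$-symplectic. Its restriction to each torus of $S^1\times L'$ is $ds\wedge\alpha'$, which is nowhere zero. Apply Lemma \ref{sumlemma} to each torus, with the gluing maps of the second step. The result is an $\ell$-symplectic form on $Y'$. We stress that neither the tori nor the gluing maps depend on $\ell$.

The fifth step is minimality. Take $\ell$ to be trivial. The manifold $S^1\times N'$ is spin, so it contains no $(-1)$-sphere. It is not an $S^2$-bundle over a torus, since the $S^1$-factor and a handle of $F_0$ give $b_1\geq3$. The blocks are simply connected and every partial sum has positive Euler characteristic, so none of these is such a bundle either. Repeated application of Usher's theorem shows that $Y'$ is a minimal symplectic manifold. As $b^+(Y')\geq b^+(Y(g))>1$, it contains no smoothly embedded $(-1)$-sphere.

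The sixth and last step is to distinguish the smooth structures. Take $Y'=Y(g)$ and $\ell$ trivial. The two symplectic forms on $Z_g$ give two symplectic forms on $Y(g)$, with canonical classes $K_+$ and $K_-$. The forms (\ref{path}) all have the same restriction to $S$, so the symplectic sum can be performed along this path. Hence the two forms on $Y(g)$ are homotopic through non-degenerate forms outside $U_g$, and $K_+$ and $K_-$ agree there. On $U_g$ they are given by (\ref{canonical}). Since $\partial U_g$ is a homology sphere, we conclude that
\begin{equation}\label{difference}
K_+-K_-=4g\,\mathrm{PD}[S'],
\end{equation}
and $[S']$ is not a torsion class.

Both $K_+$ and $K_-$ are Seiberg-Witten basic classes \cite{Taubes1}. A closed 4-manifold with $b^+>1$ has finitely many basic classes \cite{Witten}. Consider the largest divisibility, in second cohomology modulo torsion, of a non-zero difference of two basic classes. This is a finite diffeomorphism invariant, and by (\ref{difference}) it is at least $4g$ for $Y(g)$. An infinite subsequence of the manifolds $Y(g)$ is therefore pairwise non-diffeomorphic, and we take it to be $\{Y_i\}$.
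\hfill$\square$

\subsection{Proof of Theorem \ref{B}}
Apply Theorem \ref{A} with $G=\Z/2$ and $k=1$. Let $X$ be the universal cover of $Y_i$ and let $\tau$ be the deck involution. Then $X$ is minimal, $c_1^2(X)=16$, and $b^+(X)\geq9$. For the non-trivial homomorphism $\ell$, an $\ell$-symplectic form on $Y_i$ pulls back to a symplectic form on $X$ that is reversed by $\tau$. For the trivial homomorphism, we obtain a symplectic form on $X/\tau=Y_i$. Its canonical class has Seiberg-Witten invariant $\pm1$ by \cite{Taubes1}. Varying $i$ gives the last claim.
\hfill$\square$

\subsection{Proof of Theorem \ref{C}}
Apply Theorem \ref{A} with $k=1$, and let $X$ be the universal cover of one of the manifolds $Y_i$. It is minimal and $c_1^2(X)=8|G|$. The finite cover $X/H$ of $Y_i$ has fundamental group $H$, so it carries a $\chi$-symplectic form. The pullback $\omega_\chi$ of this form to $X$ satisfies (\ref{equivariance}).

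Changing the sign of a symplectic form changes the sign of its canonical class. Hence the canonical class $K_\chi$ of $\omega_\chi$ satisfies $h^*K_\chi=\chi(h)K_\chi$. If $\chi\neq\chi'$, choose $h\in H$ with $\chi(h)\chi'(h)=-1$. Since $h$ preserves the intersection form,
\begin{equation}
K_\chi\cdot K_{\chi'}=h^*K_\chi\cdot h^*K_{\chi'}=-K_\chi\cdot K_{\chi'},
\end{equation}
and the two classes are orthogonal. Finally, $K_\chi^2=c_1^2(X)>0$ for every $\chi$.
\hfill$\square$

\end{document}
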